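\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\WZ}{\mathcal{W}_{\mathbb{Z}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\centerline{\Large\bf Injective weak modules and regularity}

\vspace{0.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\medskip

A simple self-contragredient vertex operator algebra $V$ of CFT type is shown to be regular if and only if the single module $V$ is injective in the category of weak modules. Every vertex operator algebra without negative weights is also shown to be regular as soon as its $\Z$-graded weak modules of length two are completely reducible. Neither result assumes rationality or finite generation.

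\section{Introduction}

The representation theory of a vertex operator algebra $V$ is governed by three finiteness conditions. Rationality asks that the admissible modules be completely reducible, $C_2$-cofiniteness asks that $V/C_2(V)$ be finite dimensional \cite{Z}, and regularity asks that every weak module decompose into irreducible ordinary modules \cite{DLM}. For $V$ of CFT type the third condition is the conjunction of the first two \cite{L1}, \cite{ABD}.

Dong and Yu \cite{DY} proved that a simple $V$ is regular if all its $\Z$-graded weak modules are completely reducible. Rationality alone is conjectured to be enough. This has recently been proved for simple unitary $V$ by Dong, Ren, Xu and Zhu \cite{DRXZ}, and for simple finitely strongly generated $V$ of CFT type by Dong, Gao, Ren and Zhu \cite{DGRZ}, following a partial result of Liu \cite{Liu}. Without such assumptions, the theorem of \cite{DY} and the related criteria of Li \cite{L1} and Miyamoto \cite{M1} are stated as conditions on all weak modules, or on all $\Z$-graded ones.

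In this paper we show that one module suffices. Let $V$ be simple, self-contragredient and of CFT type. Our main theorem says that $V$ is regular if and only if $V$ is a direct summand of every weak module containing it. Moreover, $V$ is $C_2$-cofinite if and only if some nonzero grading-restricted generalized module is injective as a weak module. When $V$ is finitely strongly generated, regularity already follows if $V$ is either injective or projective in the category of $\Z$-graded weak modules. An example shows that $\Z$-graded cannot be replaced by admissible in this last statement.

We also strengthen the theorem of \cite{DY} without assuming that $V$ is simple or self-contragredient. An arbitrary vertex operator algebra is $C_2$-cofinite if its contragredient $V'$ is injective as a weak module, or if no irreducible $\Z$-graded weak module has a nonsplit self-extension. It follows that a vertex operator algebra without negative weights is regular if and only if its $\Z$-graded weak modules of length two are completely reducible. Each of these hypotheses is an immediate consequence of the hypothesis of \cite{DY}.

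We do not prove that rationality alone implies regularity. That conjecture remains open in general, and our results only give two equivalent forms of it (Corollary \ref{cor:rational}).

As in \cite{L1} and \cite{DY}, the basic object is the largest weak module $D(E)$ inside the completion of a module $E$. The main observation is that $E$ is never a proper direct summand of $D(E)$, for the same reason that $\bigoplus_p\Z/p\Z$ is not a summand of $\prod_p\Z/p\Z$. The resulting criterion is reminiscent of Lawrence's theorem that a countable self-injective ring is quasi-Frobenius \cite{La}. Once $C_2$-cofiniteness is known, the step from projectivity of $V$ to semisimplicity is not new. We take it by means of the rigidity theorem of Etingof and Penneys \cite{EP}, as is done in \cite{DJX}.

Section 2 fixes notation and states the results we quote. Section 3 studies the modules $D(E)$. The main theorem and the criterion in terms of modules of length two are proved in Section 4.

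\section{Preliminary}

Let $V=\bigoplus_{n\in\Z}V_n$ be a vertex operator algebra over $\C$, so that $\dim V_n<\infty$ for all $n$ and $V_n=0$ for $n\ll0$. We say that $V$ is \emph{nonnegatively graded} if $V_n=0$ for $n<0$, and \emph{of CFT type} if in addition $V_0=\C\one$. No such condition is assumed unless it is stated.

\begin{definition}
A \emph{weak module} is a vector space $M$ with operators $u_n$ $(u\in V,\ n\in\Z)$, linear in $u$, such that $\one_n=\delta_{n,-1}$, such that $u_nw=0$ for $u\in V$, $w\in M$ and $n\gg0$, and such that
\begin{equation}\label{jacobi}
\sum_{i\ge0}\binom mi(u_{s+i}v)_{m+n-i}
=\sum_{j\ge0}(-1)^j\binom sj\bigl(u_{m+s-j}v_{n+j}-(-1)^sv_{s+n-j}u_{m+j}\bigr)
\end{equation}
for $u,v\in V$ and $m,n,s\in\Z$. The category of weak modules is denoted by $\W$.
\end{definition}

The case $s=0$ of \eqref{jacobi} is the commutator formula. For homogeneous $u$ put $u[k]=u_{\wt u-1+k}$, and extend this notation linearly in $u$. Then $L(k)=\omega[k]$ and $[L(0),u[k]]=-k\,u[k]$.

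\begin{definition}
A weak module $M$ is \emph{$\Z$-graded} if $M=\bigoplus_{n\in\Z}M(n)$ with $u[k]M(n)\subset M(n-k)$. It is \emph{admissible} if moreover $M(n)=0$ for $n<0$. The category of $\Z$-graded weak modules and degree preserving homomorphisms is denoted by $\WZ$.
\end{definition}

For $M$ in $\WZ$ let $\theta$ be the operator acting on $M(n)$ as $L(0)-n$. It is an endomorphism of $M$ and commutes with all morphisms of $\WZ$.

\begin{definition}
A \emph{grading-restricted generalized module} is a weak module $E=\bigoplus_{\lambda\in\C}E_{[\lambda]}$, where $E_{[\lambda]}$ is the generalized $\lambda$-eigenspace of $L(0)$, such that for every $\lambda$ we have $\dim E_{[\lambda]}<\infty$ and $E_{[\lambda+n]}=0$ for integers $n\ll0$. It is \emph{ordinary} if $L(0)$ is semisimple. These modules form a full subcategory $\CC$ of $\W$.
\end{definition}

An object of $\CC$ becomes admissible when degrees are counted from the lowest weight in each coset of $\Z$. An irreducible object is ordinary, since the nilpotent part of $L(0)$ is an endomorphism. The \emph{contragredient} $E'=\bigoplus_\lambda E_{[\lambda]}^*$ is defined by
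\begin{equation}\label{dual}
\langle u[k]f,w\rangle=(-1)^{\wt u}\langle f,(e^{L(1)}u)[-k]w\rangle,
\end{equation}
and $E\mapsto E'$ is an exact duality of $\CC$ \cite{FHL}, \cite{HLZ}. We call $V$ \emph{self-contragredient} if $V\cong V'$. We regard $V$ and $V'$ as objects of $\WZ$ graded by weight, so that $\theta=0$ on both.

\begin{definition}
The algebra $V$ is \emph{rational} if every admissible module is a direct sum of irreducible admissible modules, and \emph{regular} if every weak module is a direct sum of irreducible ordinary modules. It is \emph{$C_2$-cofinite} if $R_V=V/C_2(V)$ is finite dimensional, where $C_2(V)$ is spanned by the $u_{-2}v$.
\end{definition}

Recall that $u_nv\in C_2(V)$ for $n\le-2$, and that $R_V$ is a graded commutative algebra with product induced by $u_{-1}v$ \cite{Z}. If $V$ is finitely strongly generated, then $R_V$ is finitely generated.

For any weak module $M$, make $M[t,t^{-1}]=\bigoplus_{n\in\Z}Mt^n$ into an object of $\WZ$ by
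\[
u[k](wt^n)=(u[k]w)t^{n-k}.
\]
If $M$ is itself $\Z$-graded, this is the direct sum of all degree shifts of $M$.

\begin{lemma}\label{lem:loop}
(1) If $M$ is injective in $\W$, then $M[t,t^{-1}]$ is injective in $\WZ$.

(2) If every $\Z$-graded weak module is a direct sum of irreducible weak modules, then all short exact sequences in $\W$ and in $\WZ$ split.
\end{lemma}

\begin{proof}
For $N$ in $\WZ$, setting $t=1$ identifies $\Hom_{\WZ}(N,M[t,t^{-1}])$ with $\Hom_{\W}(N,M)$. This gives (1). Every weak module $M$ is a quotient of $M[t,t^{-1}]$, so the hypothesis of (2) makes $\W$ semisimple. If a sequence in $\WZ$ splits in $\W$, then the degree zero component of the splitting is a splitting in $\WZ$.
\end{proof}

We shall use the following two known theorems.

\begin{theorem}\label{thm:known}
Let $V$ be $C_2$-cofinite.

(1) (\cite{M1}, \cite[Proposition 2.11]{Mc}) If $V$ is nonnegatively graded, then every finitely generated weak module belongs to $\CC$. The category $\CC$ has finitely many irreducible objects up to isomorphism, and all its objects have finite length.

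(2) (\cite{H}, \cite{HLZ}) If $V$ is of CFT type, then $\CC$ has enough projectives. It is a braided tensor category with unit $V$, the tensor product $\boxtimes$ is right exact in each variable, and $\Hom(X\boxtimes Y,V')\cong\Hom(X,Y')$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{EP}}]\label{thm:EP}
Consider a $\C$-linear abelian braided monoidal category with finite dimensional morphism spaces, whose unit has endomorphism algebra $\C$. Let $X$ be an indecomposable object. If the unit is a direct summand of $Y\otimes X$ for some $Y$, and $\dim\End(X^{\otimes n})<n!$ for some $n$, then $X$ is rigid.
\end{theorem}

\section{Completions of modules}

Let $E$ be an object of $\CC$. The operators $u_n$ act componentwise on the completion $\overline E=\prod_\lambda E_{[\lambda]}$. Following \cite{L1}, put
\[
D(E)=\{f\in\overline E\mid \text{for each }u\in V,\ u_nf=0\text{ for }n\gg0\}.
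\]
This space is stable under all $u_n$ by the commutator formula. On a vector of $D(E)$ both sides of \eqref{jacobi} are finite sums, and they agree on every component. So $D(E)$ is a weak module containing $E$.

For a function $\mu:\Z\to\Z$ and for $M=E$ or $M=\overline E$, let
\[
\Omega_\mu(M)=\{w\in M\mid u[k]w=0\text{ for all }d\in\Z,\ u\in V_d,\ k\ge\mu(d)\}.
\]
The space $\Omega_\mu(E)$ is stable under $L(0)$, and $\Omega_\mu(\overline E)=\prod_\lambda(\Omega_\mu(E)\cap E_{[\lambda]})$. Since each $V_d$ is finite dimensional, $D(E)$ is the union of the spaces $\Omega_\mu(\overline E)$. Hence
\begin{equation}\label{finite}
D(E)=E\quad\Longleftrightarrow\quad\dim\Omega_\mu(E)<\infty\text{ for all }\mu .
\end{equation}

The first lemma is due to Li. We identify the completion of $V'$ with the full dual $V^*$.

\begin{lemma}[\cite{L1}]\label{lem:Li}
Every $f\in V^*$ that vanishes on $C_2(V)$ lies in $D(V')$. In particular, if $D(V')=V'$, then $V$ is $C_2$-cofinite.
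\end{lemma}

\begin{proof}
Let $u\in V_d$ and $k\ge d+1$. Then $(e^{L(1)}u)[-k]$ is a sum of operators $v_n$ with $n\le-2$, so $u[k]f=0$ by \eqref{dual}. If $R_V$ is infinite dimensional, then some such $f$ has infinitely many nonzero components.
\end{proof}

\begin{proposition}\label{prop:split}
Let $E$ be an object of $\CC$. If there is a linear map $\pi:D(E)\to E$ which commutes with $L(0)$ and is the identity on $E$, then $D(E)=E$. In particular, $D(E)=E$ whenever $E[t,t^{-1}]$ is injective in $\WZ$.
\end{proposition}

\begin{proof}
Let $f=(f_\kappa)_{\kappa\in\C}\in D(E)$, and choose $\mu$ with $f\in\Omega_\mu(\overline E)$. Fix $\lambda\in\C$, and choose $r$ with $(L(0)-\lambda)^rE_{[\lambda]}=0$. For $\kappa\ne\lambda$ the operator $L(0)-\lambda$ is invertible on $\Omega_\mu(E)\cap E_{[\kappa]}$. So there is $g\in\Omega_\mu(\overline E)\subset D(E)$ with
\[
f=f_\lambda+(L(0)-\lambda)^rg.
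\]
Applying $\pi$ gives $\pi(f)=f_\lambda+(L(0)-\lambda)^r\pi(g)$. The last term has zero component in $E_{[\lambda]}$, so $\pi(f)_\lambda=f_\lambda$. As $\lambda$ is arbitrary, $f=\pi(f)\in E$.

If $E[t,t^{-1}]$ is injective in $\WZ$, then its inclusion in $D(E)[t,t^{-1}]$ has a left inverse in $\WZ$. The restriction of this left inverse to degree zero is a map $\pi$ as above.
\end{proof}

Next we pass from an arbitrary module back to $V$. The estimate is of the same kind as the cofiniteness estimates for fusion products in \cite{M2}.

\begin{proposition}\label{prop:transfer}
Let $V$ be simple and let $E$ be a nonzero object of $\CC$. For any $\mu$, put $\nu(d)=\mu(d)+d$. Then $\dim\Omega_\mu(V)\le\dim\Omega_\nu(E)$. Consequently, $D(E)=E$ implies $D(V)=V$.
\end{proposition}

\begin{proof}
Choose $0\ne w\in E_{[\lambda]}$, where $E_{[\lambda-n]}=0$ for all integers $n>0$. Define linear maps
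\[
\Phi_l:V\to E_{[\lambda+l]},\qquad \Phi_l(x)=x[-l]w\qquad(l\in\Z).
\]
Then $\Phi_l=0$ for $l<0$. Let $u\in V_d$ and let $x$ be homogeneous. Apply \eqref{jacobi} to $w$ with $v=x$, $m=d$ and $n=\wt x-1-l$. Since $u_{d+j}w=0$ for $j\ge0$, we obtain
\begin{equation}\label{ward}
\Phi_{l-s-1}\Bigl(\sum_{i\ge0}\binom di u_{s+i}x\Bigr)
=\sum_{j\ge0}(-1)^j\binom sj u[s+1-j]\,\Phi_{l-j}(x)
\end{equation}
for all $l,s\in\Z$. By linearity this holds for every $x\in V$.

\emph{Claim.} The common kernel $K$ of the maps $\Phi_l$ is zero.

If $x\in K$, then $\sum_i\binom diu_{s+i}x\in K$ for every $s$ by \eqref{ward}. As $u_sx=0$ for $s\gg0$, descending induction on $s$ gives $u_sx\in K$ for all $s$. Thus $K$ is a submodule of $V$, and hence an ideal. It does not contain $\one$, because $\Phi_0(\one)=w$. The claim follows from the simplicity of $V$.

Now put $F^l=\{x\in\Omega_\mu(V)\mid\Phi_j(x)=0\text{ for }j<l\}$. Then $F^0=\Omega_\mu(V)$ and $\bigcap_lF^l=0$. Let $x\in F^l$ and $s+1\ge\nu(d)$. The left side of \eqref{ward} vanishes because $x\in\Omega_\mu(V)$, and the right side is $u[s+1]\Phi_l(x)$. Hence $\Phi_l$ embeds $F^l/F^{l+1}$ in $\Omega_\nu(E)\cap E_{[\lambda+l]}$.

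Suppose that $\Omega_\nu(E)$ is finite dimensional. Then the filtration is eventually constant, so it is eventually zero, and summing over $l$ gives the inequality. The last assertion follows from \eqref{finite}.
\end{proof}

We also need the submodule of $D(V')$ generated by a character of $R_V$. The proof of the next lemma uses the counting of indices that underlies Li's filtration \cite{L2}.

\begin{lemma}\label{lem:char}
Let $p:R_V\to\C$ be a homomorphism of unital algebras, regarded as an element of $D(V')$. Suppose that $p(a)\ne0$ for some homogeneous $a\in V$ of positive weight. Then the submodule $W$ generated by $p$ satisfies $W\cap V'=0$.
\end{lemma}

\begin{proof}
By \eqref{dual}, every element of $W$ is a linear combination of functionals $p\circ x$, where $x=u^1_{n_1}\cdots u^r_{n_r}$ is a product of operators on $V$. Put $e(x)=\sum_i(n_i+1)$.

We first show by induction on $r$ that $p\circ x=0$ if $e(x)<0$. In this case $n_i\le-2$ for some $i$, and we move the corresponding factor to the left end. By the commutator formula the additional terms have $r-1$ factors and a smaller value of $e$, so they are killed by $p$. The remaining term is killed by $p$ because $p(C_2(V))=0$.

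Let $A=a_{-1}-p(a)$, so that $p\circ A=0$. By the commutator formula, $[A,x]$ is a linear combination of products $y$ with $e(y)\le e(x)-1$. Therefore
\[
p\circ xA^N=(-1)^Np\circ(\ad A)^N(x)=0\qquad\text{for }N\gg0 .
\]
So the map $f\mapsto f\circ A$ is locally nilpotent on $W$. On the other hand, $f\mapsto f\circ a_{-1}$ is locally nilpotent on $V'$, as it lowers weights. Since $p(a)\ne0$, the map $f\mapsto f\circ A$ is injective on $V'$. Hence $W\cap V'=0$.
\end{proof}

\section{Main Theorem}

We begin with the criterion for $C_2$-cofiniteness.

\begin{theorem}\label{thm:C2}
Let $E$ be a nonzero object of $\CC$ which is injective in $\W$, or more generally such that $E[t,t^{-1}]$ is injective in $\WZ$. Then $V$ is $C_2$-cofinite in each of the following cases:

(1) $E$ contains $V'$;

(2) $V$ is simple and self-contragredient.

\noindent Conversely, if $V$ is $C_2$-cofinite and of CFT type, then $V'$ embeds in an object of $\CC$ which is injective in $\W$.
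\end{theorem}

\begin{proof}
By Lemma \ref{lem:loop} and Proposition \ref{prop:split} we have $D(E)=E$. In case (1), $\Omega_\mu(V')\subset\Omega_\mu(E)$ for all $\mu$, so $D(V')=V'$ by \eqref{finite}. In case (2) the same conclusion follows from Proposition \ref{prop:transfer}. Now apply Lemma \ref{lem:Li}.

For the converse, let $P\to V$ be a surjection in $\CC$ with $P$ projective. Then $P'$ contains $V'$ and is injective in $\CC$. Let $N\subset M$ be weak modules and let $N\to P'$ be a homomorphism. By Zorn's lemma it has a maximal extension to a submodule $N_1$ of $M$. If $X$ is a cyclic submodule of $M$, then $X$ and $X\cap N_1$ belong to $\CC$ by Theorem \ref{thm:known}(1). So the homomorphism extends to $N_1+X$. Hence $N_1=M$.
\end{proof}

When $R_V$ is finitely generated, a single graded copy of $V'$ is enough, and it may be projective instead of injective.

\begin{proposition}\label{prop:graded}
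Let $V$ be simple, and suppose that $V'$ is injective or projective in $\WZ$. Then every homogeneous element of positive weight in $R_V$ is nilpotent. If $R_V$ is finitely generated, then $V$ is $C_2$-cofinite.
\end{proposition}

\begin{proof}
Suppose that $a$ has positive weight and that its class in $R_V$ is not nilpotent. The localization of $R_V$ at this class is nonzero and has countable dimension, so its quotient by a maximal ideal is $\C$. This gives a homomorphism $p:R_V\to\C$ with $p(a)\ne0$.

Let $W$ be as in Lemma \ref{lem:char}, and let $N$ be the submodule of $W[t,t^{-1}]$ generated by $pt^0$. If $\theta(ft^n)=0$ with $f\in W$, then $L(0)f=nf$, so $f\in W\cap V'=0$. Thus $\theta$ is injective on $N$. Define
\[
\varphi:N\to V',\qquad\varphi(ft^n)=f_n,
\]
where $f_n$ is the component of $f$ of weight $n$. This is a morphism of $\WZ$. It is nonzero because $p(\one)=1$, and so it is surjective because $V'$ is irreducible.

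\emph{Case 1.} $V'$ is injective in $\WZ$. Then $\varphi=\psi\theta$ for some morphism $\psi:N\to V'$. But $\psi\theta=\theta\psi=0$, a contradiction.

\emph{Case 2.} $V'$ is projective in $\WZ$. Then $\varphi$ has a section $\sigma$, and $\theta\sigma=\sigma\theta=0$. This contradicts the injectivity of $\theta$ on $N$.

Finally, homogeneous elements of negative weight in $R_V$ are nilpotent because $V_n=0$ for $n\ll0$, and those of weight zero are algebraic because $\dim V_0<\infty$. So $R_V$ is finite dimensional if it is finitely generated.
\end{proof}

The next lemma is known; compare \cite{DJX} and the proof of \cite[Proposition 3]{DRXZ}. We include the short argument.

\begin{lemma}\label{lem:proj}
Let $V$ be simple, self-contragredient, $C_2$-cofinite and of CFT type. If $V$ is projective or injective in $\CC$, then $V$ is regular.
\end{lemma}

\begin{proof}
The two hypotheses are equivalent by duality. Let $X$ be an irreducible object of $\CC$. By Theorem \ref{thm:known}(2) there is a nonzero morphism $X'\boxtimes X\to V$. It is surjective since $V$ is irreducible, and it splits since $V$ is projective.

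Write $\ell$ for length, and let $c$ be the largest length of a tensor product of two irreducible objects. Right exactness gives $\ell(Y\boxtimes Z)\le c\,\ell(Y)\ell(Z)$ for all $Y,Z$ in $\CC$. Hence
\[
\dim\End(X^{\boxtimes n})\le\ell(X^{\boxtimes n})^2\le c^{2n}<n!
\]
for large $n$. By Theorem \ref{thm:EP}, $X$ has a dual $X^*$.

The functor $\Hom(X,-)\cong\Hom(V,-\boxtimes X^*)$ preserves surjections, so $X$ is projective. Thus all irreducible objects are projective, and $\CC$ is semisimple. By Theorem \ref{thm:known}(1) every weak module is a sum of objects of $\CC$, and hence a direct sum of irreducible ordinary modules.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $V$ be a simple self-contragredient vertex operator algebra of CFT type. The following are equivalent:

(1) $V$ is regular;

(2) $V$ is injective in $\W$, that is, $V$ is a direct summand of every weak module containing it;

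(3) $V[t,t^{-1}]$ is injective in $\WZ$.

\noindent If $V$ is finitely strongly generated, they are also equivalent to each of the following:

(4) $V$ is injective in $\WZ$;

(5) $V$ is projective in $\WZ$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:loop}, (1) implies all the other conditions and (2) implies (3). Condition (3) implies (4), since $V$ is a direct summand of $V[t,t^{-1}]$ in $\WZ$.

If (3) holds, then $V$ is $C_2$-cofinite by Theorem \ref{thm:C2}. If $V$ is finitely strongly generated and (4) or (5) holds, then $V$ is $C_2$-cofinite by Proposition \ref{prop:graded}. It therefore remains to show that a $C_2$-cofinite $V$ satisfying (4) or (5) is regular.

For $X$ in $\CC$, the direct summand $\bigoplus_{n\in\Z}X_{[n]}$ is an object of $\WZ$ with $X_{[n]}$ in degree $n$. Every homomorphism between $V$ and $X$ factors through this summand and preserves degrees. So (4) implies that $V$ is injective in $\CC$, and (5) implies that $V$ is projective in $\CC$. In either case Lemma \ref{lem:proj} applies.
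\end{proof}

\begin{remark}
In (4) and (5) the category $\WZ$ cannot be replaced by the category of admissible modules. Let $V$ be the simple affine vertex operator algebra of $\mathfrak{sl}_2$ at level $-1/2$. It is self-contragredient, of CFT type and strongly generated by $V_1$. By \cite{AM}, Zhu's algebra $A(V)$ is a quotient of $U(\mathfrak{sl}_2)$ whose irreducible highest weight modules have highest weights $0,1,-1/2,-3/2$. In particular $A(V)$ is infinite dimensional, so $V$ is not $C_2$-cofinite and not regular.

Every nonzero ideal of $U(\mathfrak{sl}_2)$ meets the center, and every primitive ideal annihilates an irreducible highest weight module. Hence $[\omega]$ is algebraic in $A(V)$, with eigenvalues $0,1/2,-1/8$. The factor of $A(V)$ belonging to the eigenvalue $0$ has only the trivial irreducible module. So it is finite dimensional, and it equals $\C$ by Weyl's theorem.

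By induction on the degree, $L(0)$ is locally finite on every admissible module. The direct summand with integral eigenvalues is generated by its subspace of weight zero, on which $\mathfrak{sl}_2$ acts trivially. That subspace consists of vacuum-like vectors, so the summand is a direct sum of copies of $V$ \cite{LL}. Thus $V$ is both injective and projective among admissible modules.
\end{remark}

We turn to the criterion which requires neither simplicity nor self-contragredience. It uses the standard device of deforming a module along a derivation of the ground field.

\begin{proposition}\label{prop:selfext}
Suppose that $V$ is not $C_2$-cofinite. Then there is an exact sequence
\[
0\to M\to\widetilde M\to M\to0
\]
in $\WZ$, where $M$ is irreducible as a weak module and $L(0)$ is semisimple on $M$ but not on $\widetilde M$. In particular, the sequence does not split in $\W$.
\end{proposition}

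\begin{proof}
By Lemma \ref{lem:Li} there is $f\in D(V')$ with infinitely many nonzero components. Let $N$ be the submodule of $D(V')[t,t^{-1}]$ generated by $w=ft^0$. Then $N$ has countable dimension, and $g(\theta)w\ne0$ for every nonzero polynomial $g$.

Choose homogeneous bases of $V$ and $N$. Let $k\subset\C$ be the field generated by the coordinates of $\one$, $\omega$ and $w$, together with the matrix entries of the operators $u_n$ on $V$ and on $N$, for all basis vectors $u$ of $V$. This field is countable. Let $V_k$ and $N_k$ be the $k$-spans of the two bases. Then $N_k$ is a $\Z$-graded weak $V_k$-module over $k$, and it is stable under $\theta$.

Choose $\lambda\in\C$ transcendental over $k$, and regard $\C$ as a $k[\theta]$-module on which $\theta$ acts as $\lambda$. This module is torsion free, hence flat. Since $k[\theta]w\cong k[\theta]$, the vector $w\otimes1$ is nonzero in
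\[
N_k\otimes_{k[\theta]}\C .
\]
The latter is a $\Z$-graded weak module for $V=V_k\otimes_k\C$, and $L(0)$ acts on its degree $n$ part as $\lambda+n$. All its submodules are therefore graded. By Zorn's lemma the submodule generated by $w\otimes1$ has an irreducible quotient $M$, which is $\Z$-graded with $L(0)=\lambda+n$ on $M(n)$.

Let $\delta$ be a derivation of $\C$ with $\delta(k)=0$ and $\delta(\lambda)=1$. It exists because $\lambda$ belongs to a transcendence basis of $\C$ over $k$. Put $\C[\epsilon]=\C[x]/(x^2)$, where $\epsilon$ is the class of $x$. Then
\[
\iota:\C\to\C[\epsilon],\qquad\iota(z)=z+\epsilon\,\delta(z),
\]
is a homomorphism of $k$-algebras. Fix a homogeneous basis of $M$, and let $\widetilde M=M\otimes_\C\C[\epsilon]$. For $u\in V_k$, let $u_n$ act on $\widetilde M$ by the matrix obtained by applying $\iota$ to each entry of the matrix of $u_n$ on $M$.

The truncation and vacuum conditions are preserved. For $u,v\in V_k$, the identity \eqref{jacobi} on a basis vector is a finite polynomial identity over $k$ among matrix entries, so it is preserved too. Extending the action $\C$-linearly from $V_k$ to $V$ makes $\widetilde M$ a $\Z$-graded weak $V$-module. Both $\epsilon\widetilde M$ and $\widetilde M/\epsilon\widetilde M$ are isomorphic to $M$, and $L(0)$ acts on $\widetilde M(n)$ as $\lambda+n+\epsilon$.
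\end{proof}

\begin{theorem}\label{thm:two}
Let $V$ be any vertex operator algebra. If every $\Z$-graded weak module of length two is completely reducible, then $V$ is $C_2$-cofinite. If $V$ is nonnegatively graded, this hypothesis is equivalent to the regularity of $V$.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{prop:selfext}. Let $V$ be nonnegatively graded and satisfy the hypothesis. By Theorem \ref{thm:known}(1) every object of $\CC$ has finite length. Objects of $\CC$ can be $\Z$-graded, so there is no nonsplit extension between irreducible objects. Hence $\CC$ is semisimple. Every weak module is a sum of objects of $\CC$, so $V$ is regular. The converse is clear.
\end{proof}

We end with the two reformulations of the conjecture that rationality implies regularity.

\begin{corollary}\label{cor:rational}
Let $V$ be a nonnegatively graded rational vertex operator algebra. The following are equivalent:

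(1) $V$ is regular;

(2) $V'$ is injective as a weak module;

(3) no irreducible $\Z$-graded weak module has a nonsplit self-extension in $\WZ$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:loop}, (1) implies (2) and (3). Each of (2) and (3) implies that $V$ is $C_2$-cofinite, by Theorem \ref{thm:C2} and Proposition \ref{prop:selfext} respectively. Every weak module is then a sum of objects of $\CC$. These are admissible, and so are completely reducible by rationality.
\end{proof}

\end{document}
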